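# A short proof of the invariance principle for the interface of the multitype contact process

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mountford and Valesin proved that the interface of the symmetric, supercritical, finite-range multitype contact process on $\mathbb Z$ converges to Brownian motion. We give a short proof whose only inputs on particle systems are standard estimates for the one-type contact process. We show that a suitable midpoint of the interface, observed on a coarse time grid, is with high probability exactly a sum of i.i.d. variables. Tightness of the interface width is not used, and follows as a corollary.

## 1. Introduction

Fix $R\ge1$ and $\lambda>\lambda_c(\mathbb Z,R)$, the critical value of the one-type contact process of range $R$. In the multitype process $\xi_t\in\{0,1,2\}^{\mathbb Z}$, each individual dies at rate $1$. It places an offspring of its own type on each empty site within distance $R$ at rate $\lambda$. Start with type 1 on $(-\infty,0]$ and type 2 on $(0,\infty)$, the *Heaviside* configuration, and put
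$$r_t=\sup\{x:\xi_t(x)=1\},\qquad \ell_t=\inf\{x:\xi_t(x)=2\},\qquad i_t=\tfrac12(r_t+\ell_t).$$

**Theorem 1.** *There is $\sigma>0$ such that, as $\theta\to\infty$,*
$$\big(\theta^{-1/2}r_{a\theta},\ \theta^{-1/2}\ell_{a\theta}\big)_{a\ge0}\ \Longrightarrow\ (\sigma B_a,\sigma B_a)_{a\ge0}$$
*in the Skorohod topology, where $B$ is a standard Brownian motion. In particular, $(\theta^{-1/2}i_{a\theta})_{a\ge 0}\Rightarrow\sigma B$ in $D[0,\infty)$.*

**Previous work.** The statement about $i_t$ is the main theorem of Mountford and Valesin [MV]. To my knowledge, theirs is the only earlier proof. It uses:

- Valesin's theorem that $(r_t-\ell_t)_{t\ge0}$ is tight, and his sharp coalescence bound [V];
- a regeneration theorem based on the descendancy barriers of [AMPV];
- an estimate on four ancestral lines, based on a crossing estimate of Sun [S].

Alvarenga and Valesin [AV] recently gave a renewal construction for $R=1$ that allows unequal birth rates. It yields tightness of the width and a central limit theorem for $i_t$. Birkner, Gantert and Steiber [BGS] proved that the ancestral lines of a related discrete-time model converge to the Brownian web.

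**What is new.** The proof below covers every $R$ and every $\lambda>\lambda_c$, and uses none of the results just listed. It never follows more than two ancestral lines. It also needs no separate arguments for finite-dimensional distributions and for tightness of paths.

The idea is as follows. At a time $s\le T$, the expected number of sites on the wrong side of the midpoint is at most $T^{1/4+o(1)}$. A given site has descendants $u$ time units later with probability at most $u^{-2/7+o(1)}$. Since $2/7>1/4$, all these defects are forgotten within a time $u\ll T$, after which the interface is that of a process restarted from a Heaviside configuration. Donsker's theorem then applies.

**Borrowed ideas.** Comparison with a restarted Heaviside process is from [MV], where it is justified differently. Counting inversions is due to Cox and Durrett [CD]. The midpoint is the one used for voter models by Sun, Swart and Yu [SSY]. The renewal times go back to Kuczek [K] and Neuhauser [N], and to [V] for pairs of lines. Passing to the next occupied site, and using a Lyapunov function for the distance between two lines, both appear in [BGS]. Everything we need from these ideas is proved here.

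**Conventions.** Constants $c,C>0$ depend only on $R$ and $\lambda$, and may change from line to line. We write $f(n)\lesssim n^\alpha$ if $f(n)\le C_\varepsilon n^{\alpha+\varepsilon}$ for all $\varepsilon>0$ and $n\geq 1$. Spatial intervals are intervals of integers.

## 2. Ancestor maps

We use the graphical construction on $\mathbb Z\times\mathbb R$. Death marks occur at rate $1$ at each site, and arrows $x\to y$ occur at rate $\lambda$ for $0<|x-y|\le R$. The marks *attached* to a site are its death marks and the arrows into it. A *path* moves forward in time, may follow arrows, and avoids death marks.

The *backward cluster* of $(x,t)$ is the set of points from which a path leads to $(x,t)$. Call $(x,t)$ *$s$-alive* if this cluster reaches time $s\le t$, and *rooted* if it is $s$-alive for all $s\le t$.

A backward cluster is a one-type contact process run in reversed time. Thus $p=\mathbb P((0,0)\text{ is rooted})>0$, and the following standard facts hold for some integer $\kappa\geq1$.

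- **(I1)** $\mathbb P((0,0)\text{ is }(-t)\text{-alive but not rooted})\le Ce^{-ct}$.
- **(I2)** $\mathbb P(\text{no point of }[0,k]\times\{0\}\text{ is rooted})\le Ce^{-ck}$.
- **(I3)** The backward cluster of $(0,0)$ leaves $[-\kappa t,\kappa t]$ during $[-t,0]$ with probability at most $Ce^{-ct}$.
- **(I4)** Any two points $(x,0),(y,0)$ are both rooted with probability at least $p^2$.

Facts (I1) and (I2) are [L, Theorem I.2.30]. The block argument there, written for $R=1$, applies to any finite range, and [MV, §2.2] starts from the same two facts. Fact (I3) is a Poisson comparison, and (I4) is Harris' inequality.

In the *$s$-process*, every site is occupied at time $s$, the individual at $x$ has label $x$, and offspring inherit labels. Site $x$ is occupied at time $t$ exactly when $(x,t)$ is $s$-alive. We then call its label $a_s(x,t)$.

This label is determined by the backward cluster of $(x,t)$ and its marks. It is $x$ if there is no death mark at $x$ during $[s,t]$. Otherwise it is inherited along the first arrow into $x$, after the last such mark, whose tail is $s$-alive.

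For integers $s\le t$ define
$$\Phi_{s,t}(x)=a_s(x',t),\qquad x'=\min\{z\ge x:(z,t)\text{ is $s$-alive}\},$$
and write $\Phi_t=\Phi_{0,t}$. The map $\Phi_{s,t}$ depends only on the marks in $[s,t]$ and is covariant under translations. Its range is the set of labels present at time $t$, so the range decreases in $t$.

For $s'\le s\le t$ and $y=\Phi_{s,t}(x)$,
$$\text{if $(y,s)$ is $s'$-alive, then}\quad \Phi_{s',t}(x)=a_{s'}(y,s)=\Phi_{s',s}(y).\tag{1}$$
Indeed, every site that is empty in the $s$-process is empty in the $s'$-process. So the births along the line of descent from $(y,s)$ to $(x',t)$ also take place in the $s'$-process, and $[x,x')$ is empty at time $t$ in both.

**Proposition 2.** *There is $\sigma>0$ such that the following hold.*

**(a)** *$|\mathbb E\Phi_n(0)|\lesssim1$, $\ \mathbb E\Phi_n(0)^2\sim\sigma^2n$, and $\|\Phi_n(0)\|_q\le C_q\sqrt n$ for every $q\ge2$.*

**(b)** *$\sup_{d\ge1}\mathbb E(\Phi_n(0)-\Phi_n(d))^+\lesssim1$.*

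**(c)** *$\mathbb P(0\in\Phi_n(\mathbb Z))\lesssim n^{-2/7}$.*

**(d)** *Let $0\le s\le t$, $x\in\mathbb Z$ and $L\ge1$. With probability at least $1-C(t+1)e^{-c\sqrt L}$, we have $\Phi_t(x)=\Phi_s(z)$ for some $z$ with $|z-\Phi_{s,t}(x)|\le L$.*

We deduce Theorem 1 in Section 3 and prove the proposition in Section 4.

## 3. Proof of Theorem 1

### 3.1. The midpoint

Let $U\subset\mathbb Z$ differ from $(-\infty,0]$ in finitely many sites. Its *midpoint* is
$$m=m(U)=|U\cap(0,\infty)|-|(-\infty,0]\setminus U|.$$
This is the unique integer with $|U\cap(m,\infty)|=|(-\infty,m]\setminus U|$. It is increasing in $U$ and commutes with translations. Define the set of *misplaced* sites and the number of *inversions* by
$$M(U)=U\,\triangle\,(-\infty,m],\qquad N(U)=|\{(x,y):x<y,\ x\notin U,\ y\in U\}|.$$
Half of the misplaced sites lie in $(-\infty,m]$, and each of these forms an inversion with each site of the other half. Hence $|M|\le2\sqrt N$.

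For integer $t\geq0$, let
$$U_t=\{x:\Phi_t(x)\le0\}.$$
Thus $x\in U_t$ when the first individual of $\xi_t$ at or to the right of $x$ has type 1. By (a) and Borel–Cantelli, $U_t$ differs from $(-\infty,0]$ in finitely many sites. Note that $r_t=\max U_t$, and that $\ell_t$ is the leftmost occupied site outside $U_t$. Write $m_t,M_t,N_t$ for $m(U_t),M(U_t),N(U_t)$.

**Lemma 3.** *We have $\mathbb E|M_t|\lesssim t^{1/4}$, $\ |\mathbb Em_t|\lesssim1$, $\ \operatorname{Var}m_t\sim\sigma^2t$ and $\mathbb Em_t^4\le Ct^2$.*

*Proof.* By translation invariance,
$$\mathbb EN_t=\sum_{d\ge1}\sum_x\mathbb P\big(\Phi_t(d)\le -x<\Phi_t(0)\big)=\sum_{d\ge1}\mathbb E\big(\Phi_t(0)-\Phi_t(d)\big)^+ .$$
Use (b) for $d\le t^{1/2+\varepsilon}$. For larger $d$, the summand is $\mathbb E(V-d)^+$ with $\|V\|_q\le 2C_q\sqrt t$ by (a), so it is at most $(2C_q\sqrt t)^{q}d^{1-q}$. For large $q$ these terms sum to $O(1)$. Hence $\mathbb EN_t\lesssim t^{1/2}$, and so $\mathbb E|M_t|\lesssim t^{1/4}$.

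For $k\in\{1,2,4\}$ put
$$\Lambda_k(U)=\sum_x\big(x^k-(x-1)^k\big)\big(\mathbf 1_{x\in U}-\mathbf 1_{x\le0}\big),$$
so that $\Lambda_k((-\infty,m])=m^k$. Any $U$ is obtained from $(-\infty,m(U)]$ by repeatedly moving a point $x$ to a vacant site $x+1$. Each move adds $1$ to $N$ and adds $(x+1)^k-2x^k+(x-1)^k$ to $\Lambda_k$. Therefore
$$\Lambda_1=m,\qquad \Lambda_2=m^2+2N,\qquad \Lambda_4\ge m^4 .$$

Now $\mathbb P(x\in U_t)=\mathbb P(x\le-\Phi_t(0))$, so $U_t$ has the same one-site marginals as the half-line $(-\infty,-\Phi_t(0)]$. By linearity, $\mathbb E\Lambda_k(U_t)=\mathbb E(-\Phi_t(0))^k$, the sums converging absolutely by (a). That is,
$$\mathbb Em_t=-\mathbb E\Phi_t(0),\qquad \mathbb Em_t^2=\mathbb E\Phi_t(0)^2-2\mathbb EN_t,\qquad \mathbb Em_t^4\le\mathbb E\Phi_t(0)^4 .$$
The remaining claims follow from (a). ∎

### 3.2. Restarting

Let $T$ be a large integer, and set
$$u=\lceil T^{0.98}\rceil,\qquad w=\lceil T^{0.495}\rceil,\qquad L=\lceil T^{0.001}\rceil .$$
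Thus $\sqrt u\ll w\ll\sqrt T$. Let $G$ be the event that, for all integers $0\le s\le t\le T$:

- **(G1)** $|\Phi_{s,t}(x)-x|<|x|/2$ whenever $|x|\ge T$;
- **(G2)** $|\Phi_{s,t}(x)-x|\le w$ whenever $|x|\le2T$ and $t-s\le2u$;
- **(G3)** the event in (d) occurs whenever $|x|\le 2T$;
- **(G4)** $\xi_t$ has an occupied site in $[x,x+L]$ whenever $|x|\le2T$.

Union bounds give $\mathbb P(G^c)\le C/T$. Here we use (a) with large $q$ for (G1) and (G2), (d) for (G3), and (I2) for (G4). By (G1), on $G$ we have $(-\infty,-T]\subset U_s\subset(-\infty,T)$, and hence $|m_s|\le T$, for all $s\le T$.

Define
$$U^s_t=\{x:\Phi_{s,t}(x)\le m_s\}.$$
This is the analogue of $U_t$ for the process restarted at time $s$ with 1's on $(-\infty,m_s]$ and 2's elsewhere. Given the marks up to time $s$, the set $U_t^s-m_s$ has the law of $U_{t-s}$.

**Lemma 4.** *For each integer $s\in[0,T]$ there is an event $E_s$ with $\mathbb P(E_s)\le CT^{-0.025}$ such that, on $G\setminus E_s$,*
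$$U_t=U_t^s\quad\text{for all integers }t\in[s+u,T].$$

*Proof.* Let $E_s$ be the event that $\Phi_{s,s+u}(\mathbb Z)$ has a point within distance $L$ of $M_s\cup\{m_s\}$. These two sets are independent. So by Lemma 3 and (c),
$$\mathbb P(E_s)\le(2L+1)\,(\mathbb E|M_s|+1)\,\mathbb P(0\in\Phi_u(\mathbb Z))\lesssim T^{0.001+0.25-0.28}=T^{-0.029}.$$

Work on $G\setminus E_s$. If $|x|>2T$, then by (G1) each of $U_t$ and $U^s_t$ contains $x$ exactly when $x<0$.

If $|x|\le2T$, let $y=\Phi_{s,t}(x)$, which lies in $\Phi_{s,s+u}(\mathbb Z)$. By (G3), $\Phi_t(x)=\Phi_s(z)$ for some $z$ with $|z-y|\le L$. Since $E_s$ fails, $z\notin M_s$ and $|y-m_s|>L$. Hence
$$x\in U_t\iff z\in U_s\iff z\le m_s\iff y\le m_s\iff x\in U^s_t .\qquad∎$$

### 3.3. Conclusion

Put
$$Z_k=m\big(U^{(k-1)u}_{ku}\big)-m_{(k-1)u},\qquad S_k=Z_1+\dots+Z_k .$$
The variable $Z_k$ is determined by the marks up to time $ku$. Given the marks up to time $(k-1)u$, it has the law of $m_u$. So the $Z_k$ are i.i.d.

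Let $G'=G\setminus\bigcup_{0\le k\le T/u}E_{ku}$. Since $T/u\le T^{0.02}$, we have $\mathbb P(G')\to1$. On $G'$, Lemma 4 gives
$$m_{ku}=S_k\qquad\text{whenever }ku\le T .$$

Still on $G'$, let $t\le T$ be an integer in $[ku,(k+1)u]$, and let $s=(k-1)^+u$. Then $U_t=U^s_t$, by Lemma 4 if $k\geq1$ and trivially if $k=0$. Since $t-s\le 2u$, (G1) and (G2) give
$$(-\infty,m_s-w]\subset U_t\subset(-\infty,m_s+w].$$
So $r_t$ and $m_t$ are within $w$ of $m_s$. By (G4), $\ell_t$ is within $w+L+1\le2w$ of $m_s$. The case $t=ku$ shows that $|S_k-m_s|\le w$. Therefore $r_t$ and $\ell_t$ are within $3w$ of $S_k$.

We now pass to real times. The edge $r$ increases only through arrows from $(-\infty,r]$ to $(r,\infty)$. These occur at rate at most $\lambda R^2$ and move it by at most $R$. The same holds for decreases of $\ell$. Let $J_j$ be the total size of all these jumps during $[j,j+1]$. Then $J_j$ has an exponential tail, uniformly in $j$, and
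$$r_{j+1}-J_j\le r_t\le r_j+J_j,\qquad \ell_j-J_j\le\ell_t\le\ell_{j+1}+J_j\qquad(j\le t\le j+1).\tag{2}$$
Consequently, with probability tending to one,
$$\sup_{0\le t\le T}\ \max\big(|r_t-S_{\lfloor t/u\rfloor}|,\ |\ell_t-S_{\lfloor t/u\rfloor}|\big)\le4w=o(\sqrt T).\tag{3}$$

Fix $A>0$ and take $T=\lceil A\theta\rceil$. By Lemma 3,
$$\tfrac{\theta}{u}\,\mathbb EZ_1=o(\sqrt\theta),\qquad \tfrac\theta u\operatorname{Var}Z_1\sim\sigma^2\theta,\qquad \tfrac\theta u\,\mathbb EZ_1^4=o(\theta^2).$$
So the drift is negligible and Lyapunov's condition holds. Donsker's theorem for triangular arrays [B, §18] gives $(\theta^{-1/2}S_{\lfloor a\theta/u\rfloor})_{a\le A}\Rightarrow\sigma B$ in $D[0,A]$. As $A$ is arbitrary, this and (3) prove Theorem 1. ∎

## 4. Proof of Proposition 2

### 4.1. Renewals

Fix sites $x$ and $y$, possibly equal. The tail bounds in this subsection are uniform in $x$ and $y$. For integers $n\ge0$ put
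$$X_n=\Phi_{-n,0}(x),\qquad Y_n=\Phi_{-n,0}(y).$$
Both are measurable with respect to the $\sigma$-field $\mathcal F_n$ generated by the marks in $[-n,0]$.

Call $n\ge1$ a *renewal* if $(X_n,-n)$ and $(Y_n,-n)$ are both rooted. Let $\tau_1<\tau_2<\cdots$ be the renewals, and let $\tau_0=0$. Let $\mathbb P^*_{x,y}$ be $\mathbb P$ conditioned on $(x,0)$ and $(y,0)$ being rooted. By (I4), $\mathbb P^*_{x,y}\le p^{-2}\mathbb P$.

**The first renewal.** Fix $k\geq1$. For $1\le j\le k$, let $A_j\in\mathcal F_{(j+1)k}$ be the event that $(X_{jk},-jk)$ and $(Y_{jk},-jk)$ are both $(-(j+1)k)$-alive. By (I4), $\mathbb P(A_j\mid\mathcal F_{jk})\ge p^2$. By (I1), the probability that $A_j$ occurs but $jk$ is not a renewal is at most $Ce^{-ck}$. Hence
$$\mathbb P(\tau_1>k^2)\le(1-p^2)^k+Cke^{-ck}.\tag{4}$$

**The renewal property.** Suppose that $n$ is a renewal and $1\le j<n$. Then $j$ is a renewal if and only if $(X_j,-j)$ and $(Y_j,-j)$ are $(-n)$-alive. Necessity is clear. For sufficiency, (1) supplies paths to these points from the rooted points $(X_n,-n)$ and $(Y_n,-n)$. It follows that
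$$\{\tau_k=n\}=F\cap\{(X_n,-n)\text{ and }(Y_n,-n)\text{ are rooted}\}\quad\text{for some }F\in\mathcal F_n .$$
On this event, (1) gives $X_{n+j}=\Phi_{-n-j,-n}(X_n)$ for all $j\ge0$, and likewise for $Y$. Whether a given point at time $-n$ is rooted depends only on the marks before time $-n$, which are independent of $\mathcal F_n$.

Let $\mathcal H_k$ be generated by $\tau_1,\dots,\tau_k$ and the marks in $[-\tau_k,0]$. We have shown the following.

> For $k\ge1$, given $\mathcal H_k$, the construction starts afresh at time $-\tau_k$, with law $\mathbb P^*_{X_{\tau_k},Y_{\tau_k}}$.

**The size of a step.** Let $x^*$ be the first site $\ge x$ that is rooted at time $0$. Let $W_1$ be the least integer $\ge\tau_1$ such that, during $[-\tau_1,0]$, the backward clusters of $[x,x^*]\times\{0\}$ stay within $W_1$ of $x$, and likewise for $y$. Each $X_n$ is the label of a site in $[x,x^*]$, so $|X_n-x|\le W_1$ for $n\le\tau_1$. The same holds for $Y$.

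By (4), (I2) and (I3), $\mathbb P(W_1>(\kappa+1)k^2)\le Ce^{-ck}$. Define $W_k$ in the same way for the step from $\tau_{k-1}$ to $\tau_k$. By the renewal property,
$$\mathbb P(W_k>a)\le Ce^{-c\sqrt a}\qquad(k\ge1,\ a>0),\tag{5}$$
and the same bound holds under $\mathbb P^*_{x,y}$.

Given $n$, put
$$K=\min\{k:\tau_k>n\}\le n+1,\qquad \overline W=\max_{k\le n+1}W_k .$$
Then $K$ is an $(\mathcal H_k)$-stopping time, and
$$|X_n-X_{\tau_K}|,\ |Y_n-Y_{\tau_K}|\le2\overline W,\qquad \|\overline W\|_q\lesssim1\ \text{ for every }q<\infty.\tag{6}$$

**Proof of (d).** Let $n'\ge n$ and $j=\tau_{K-1}\le n$. Then $X_{n'}=\Phi_{-n',-j}(X_j)$. Let $z$ be the position at time $-n$ of the corresponding line of descent in the $(-n')$-process. Then $X_{n'}=\Phi_{-n',-n}(z)$. Both $z$ and $X_n$ are within $W_K$ of $X_j$, so $|z-X_n|\le2\overline W$. Now take $n=t-s$ and $n'=t$, shift time by $t$, and apply (5). ∎

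### 4.2. The distance between two lines

By the renewal property, $D_k=Y_{\tau_k}-X_{\tau_k}$, $k\ge1$, is a Markov chain absorbed at $0$. Its step from $d$ has the law of $\Delta=D_1-d$ under $\mathbb P^*_{0,d}$. Exchanging $X$ and $Y$ shows that the step from $-d$ has the law of $-\Delta$. Since $|\Delta|\le2W_1$, the steps satisfy a tail bound of the form (5).

**Lemma 5.** *For every $d\ge1$,*
$$\mathbb P^*_{0,d}(D_1=0)>0,\qquad \mathbb E^*_{0,d}\Delta^2\ge c,\qquad |\mathbb E^*_{0,d}\Delta|\le Ce^{-c\sqrt d}.$$

*Proof.* Let $0\le d'<d$. Consider the event that $(0,-1)$ and $(d',-1)$ are rooted, and that the marks attached to $\{0\}\cup[d',d]$ during $[-1,0]$ are exactly the following: one death mark at each site of $(d',d]$, followed by the arrows $d'\to d'+1\to\dots\to d$ in this order.

By (I4), its probability has a positive lower bound depending only on $d-d'$. On this event, $(0,0)$ and $(d,0)$ are rooted, $\tau_1=1$, $X_1=0$ and $Y_1=d'$. The choices $d'=0$ and $d'=d-1$ give the first two claims.

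For the third claim we may assume that $d$ is large. We replace $\Delta$ by a local version $\Delta'$. Let $n_0=\lfloor d/(5\kappa)\rfloor$. Let $\tau'$ be the first $n\in[1,n_0]$ such that $(X_n,-n)$ and $(Y_n,-n)$ are both $(-2n_0)$-alive. Set
$$\Delta'=(Y_{\tau'}-d)-X_{\tau'}$$
if $\tau'$ exists and the backward clusters of $(0,0)$ and $(d,0)$ both reach time $-2n_0$, staying until then at distance less than $d/2$ from their starting sites. Otherwise set $\Delta'=0$.

The variable $\Delta'$ is a function of the marks attached to $(-d/2,d/2)$ and of those attached to $(d/2,3d/2)$. Under $\mathbb P$ these two families are independent and, up to translation, identically distributed. Exchanging them changes the sign of $\Delta'$. Hence $\mathbb E\Delta'=0$.

Moreover, $\Delta'=\Delta\,\mathbf 1\{(0,0)\text{ and }(d,0)\text{ are rooted}\}$ unless one of the following occurs:

- $\tau_1>n_0$;
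- one of the two clusters moves a distance of at least $d/2$ during $[-2n_0,0]$;
- for some $0\le n\le n_0$, one of $(X_n,-n)$ and $(Y_n,-n)$ is $(-2n_0)$-alive but not rooted.

By (4), (I3) and (I1), these have total probability at most $Ce^{-c\sqrt d}$. Since $|\Delta'|\le d$ and $\|\Delta\|_2\le C$, the Cauchy–Schwarz inequality and (I4) finish the proof. ∎

Put $\varphi(d)=|d|^{-5/2}$ for $d\neq0$, and $\varphi(0)=0$.

**Lemma 6.** *Uniformly in $x,y$ and in bounded $(\mathcal H_k)$-stopping times $\nu\ge1$,*
$$\sum_{k\ge1}\mathbb E\varphi(D_k)\le C,\qquad \mathbb ED_\nu^{\pm}\le(y-x)^\pm+C .$$

*Proof.* Let $h(d)=|d|^{-1/2}$ for $d\ne0$, and $h(0)=b$. We claim that, for a large enough constant $b$,
$$\mathbb E^*_{0,d}\,h(d+\Delta)\ge h(d)+c\,\varphi(d)\qquad\text{for all }d.\tag{7}$$
This is trivial for $d=0$, so by symmetry take $d>0$. On $\{|\Delta|\le d/2\}$, Taylor's formula gives
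$$h(d+\Delta)\ge h(d)-\tfrac12d^{-3/2}\Delta+c\,d^{-5/2}\Delta^2 .$$
On the complement we use $h\ge0$, at a cost of at most $Ce^{-c\sqrt d}$ in expectation, by (5). Lemma 5 then gives (7) for all $d\ge d_0$, where $d_0$ does not depend on $b$.

Now choose $b$ so that $b\,\mathbb P^*_{0,d}(D_1=0)\ge2$ for the finitely many $0<d<d_0$. This proves (7). Since $h$ is bounded, summing (7) along the chain gives the first bound.

For $d>0$ we have $(d+\Delta)^-\le|\Delta|\mathbf 1_{|\Delta|>d}$ and $(d+\Delta)^+=d+\Delta+(d+\Delta)^-$. So (5), Lemma 5 and symmetry give
$$\mathbb E^*_{0,d}(d+\Delta)^\pm\le d^\pm+C\varphi(d)\qquad\text{for all }d.$$
Summing up to time $\nu$ and using the first bound, we get $\mathbb ED_\nu^\pm\le\mathbb ED_1^\pm+C$. Finally, $|D_1-(y-x)|\le2W_1$. ∎

### 4.3. Proofs of (a), (b) and (c)

**(a)** Take $x=y=0$. For $k\geq2$, the pairs $(\tau_k-\tau_{k-1},\,X_{\tau_k}-X_{\tau_{k-1}})$ are i.i.d. and independent of $\mathcal H_1$. Their law is that of $(\tau_1,X_{\tau_1})$ under $\mathbb P^*_{0,0}$, which has all moments by (5).

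Under $\mathbb P^*_{0,0}$ we have $X_n=a_{-n}(0,0)$, so $X_{\tau_1}$ is symmetric, by reflection. The event in the proof of Lemma 5 with $d'=d-1$, translated by $-d$, shows that $X_{\tau_1}=-1$ with positive probability. Put
$$v=\mathbb E^*_{0,0}X_{\tau_1}^2>0,\qquad \mu=\mathbb E^*_{0,0}\tau_1,\qquad\sigma^2=v/\mu .$$

Let $Q=X_{\tau_K}-X_{\tau_1}$. Wald's identities and the elementary renewal theorem give $\mathbb EQ=0$ and $\mathbb EQ^2=v\,\mathbb E(K-1)\sim\sigma^2n$. Since $K\le n+1$, the inequalities of Doob and Marcinkiewicz–Zygmund give $\|Q\|_q\le C_q\sqrt n$. As $|X_n-Q|\le3\overline W$, (a) follows from (6).

**(b)** Take $x=0$ and $y=d\ge1$. By (6), $(X_n-Y_n)^+\le D_K^-+4\overline W$. Now apply Lemma 6 with $\nu=K$.

**(c)** Take $x=0$ and $y=1$. By Lemma 6, $\mathbb E|D_j|\le C$ for all $j$. Since $0$ is absorbing, for $1\le j\le k$ and $a>0$,
$$\mathbb P(D_k\ne0)\le\mathbb P(|D_j|>a)+\mathbb P(0<|D_j|\le a)\le C/a+a^{5/2}\,\mathbb E\varphi(D_j).$$
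Average over $j\le k$, use Lemma 6, and take $a=k^{2/7}$. This gives $\mathbb P(D_k\ne0)\le Ck^{-2/7}$. With $k=\lfloor n^{1-\varepsilon}\rfloor$,
$$\mathbb P(X_n\ne Y_n)\le\mathbb P(D_k\ne0)+\mathbb P(\tau_k>n)\le Ck^{-2/7}+\mathbb P(\overline W>n^\varepsilon).$$
Hence $\mathbb P(\Phi_n(0)\ne\Phi_n(1))\lesssim n^{-2/7}$.

By (a) and Borel–Cantelli, $\Phi_n^{-1}(0)$ is finite, so it has a largest element whenever it is nonempty. Translation invariance now gives
$$\mathbb P(0\in\Phi_n(\mathbb Z))\le\sum_z\mathbb P\big(\Phi_n(z)=0\ne\Phi_n(z+1)\big)=\mathbb P\big(\Phi_n(0)\ne\Phi_n(1)\big)\lesssim n^{-2/7}.$$
This completes the proof of Proposition 2, and hence of Theorem 1. ∎

## 5. A by-product: the width of the interface

Lemma 4 also yields the tightness theorem of [V], together with convergence in law along integer times.

**Corollary 7.** *Let $\rho_t=r_t-\ell_t$. As $n\to\infty$ through the integers, the law of $\rho_n$ converges in total variation, at rate $O(n^{-1/40})$. The family $(\rho_t)_{t\ge0}$ is tight.*

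*Proof.* Let $n\in[u,T]$ be an integer and let $s=T-n$. The process restarted at time $s$, as in Section 3.2, has a width at time $T$ with the law of $\rho_n$. On $G\setminus E_s$ we have $U^s_T=U_T$. By (I1), outside an event of probability at most $CTe^{-cu}$, the two processes also have the same occupied sites in $[-2T,2T]$ at time $T$. By (G1) and (G4), they then have the same $r$ and the same $\ell$. Hence
$$d_{\rm TV}(\rho_T,\rho_n)\le CT^{-1/40}\qquad\text{for }\lceil T^{0.98}\rceil\le n\le T .$$

For large $n$ and any $T>n$, descend from $T$ to $n$ by iterating $T\mapsto\max(n,\lceil T^{0.98}\rceil)$. Every step but the last at least halves $T$, so the errors sum to at most $Cn^{-1/40}$. The laws are therefore Cauchy in total variation, with the stated rate. Tightness over real times follows from (2). ∎
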